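\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\KR}[1]{\left\|#1\right\|_{\mathrm{KR}}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{Div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Transporting roots to critical points]{Sharp asymptotics for the Wasserstein distance between roots and critical points of random polynomials}
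\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ have $n$ independent roots drawn from a bounded density on $\C$. Under a small-ball condition on the Cauchy--Stieltjes transform, O'Rourke and Williams bounded the Wasserstein distance between the empirical measures of the roots and critical points by $(\log n)^9/n$ times the modulus of the largest root. We prove that, under the same condition, $n$ times this distance converges in probability to an explicit constant, which is $8/3$ for the uniform law on the unit disk. Next, for every compactly supported bounded density, we determine the expected distance up to a factor $(\log n)^2$. Finally, we disprove the conjecture that the exponent in the small-ball condition can be lowered: any smaller exponent allows a polynomial loss.
\end{abstract}

\maketitle

\section{Introduction}

We study the cost of moving the roots of
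\[ p_n(z):=\prod_{j=1}^n(z-X_j) \]
onto its critical points, where $X_1,X_2,\ldots$ are independent and identically distributed (iid) with law $\mu$ on $\C$. Counting multiplicities, set
\[ \mu_n:=\frac1n\sum_{j=1}^n\delta_{X_j},\qquad \mu_n':=\frac1{n-1}\sum_{w:\,p_n'(w)=0}\delta_w,\qquad m(z):=\int\frac{d\mu(x)}{z-x}. \]

Pemantle and Rivin \cite{PR} conjectured, and Kabluchko \cite{K} proved, that $\mu_n'\to\mu$ weakly in probability for every $\mu$. Almost sure convergence was obtained in \cite{AMP}, and higher derivatives are treated in the recent papers \cite{ANP,J,Z}. On the microscopic scale, a typical root $X_j$ has a critical point close to $X_j-1/(nm(X_j))$. This pairing was studied by Hanin \cite{H}, Kabluchko and Seidel \cite{KS}, and O'Rourke and Williams \cite{OW,OW2}. The closest predecessor of our work is the following estimate for the total cost of the pairing in the $L_1$-Wasserstein distance $W_1$.

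\begin{theorem}[O'Rourke--Williams {\cite[Theorem 2.3]{OW}}]\label{thm:OW}
Suppose that $\mu$ has a bounded density, that $\mu(|m|<t)\le C_1t^2$ for all $t>0$, and that $\eta_n:=\max_{j\le n}|X_j|$ is less than $n^{C_2}$ with probability $1-o(1)$. Then, with probability $1-o(1)$,
\[ W_1(\mu_n,\mu_n')\le C\eta_n(\log n)^9/n. \]
\end{theorem}

The result in \cite{OW} also lists a class of radial laws, which is shown there to satisfy these hypotheses. To our knowledge, the bound has not been improved in this setting. The reason for looking for a rate near $1/n$ is the pairing itself: the rates in \cite{J}, which compare with $\mu$ instead of $\mu_n$, are limited by sampling fluctuations.

Three issues are left open in \cite{OW}. The authors expect their bound to be optimal up to logarithms, they ask how the distance depends on $\eta_n$, and they conjecture that $t^2$ can be replaced by $t^{1+\delta}$ with $\delta>0$. We find the exact asymptotics of the distance, which involve neither logarithms nor $\eta_n$, and we show that the conjecture fails for every $\delta<1$. For compactly supported densities we also give a two-sided estimate that requires no hypothesis on $m$.

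\subsection{Notation}
We write $a\ll b$ or $a=O(b)$ for $|a|\le Cb$, and $a\asymp b$ for $a\ll b\ll a$. Constants may depend on $\mu$, and $n$ is always large. The notation $Y_n=O_\P(a_n)$ means that $Y_n/a_n$ is tight. The open disk with center $z$ and radius $r$ is $B(z,r)$, the concentric disk of twice the radius of $B$ is $2B$, and $\Omega:=B(0,2)$. The area of $E\subset\C$ is $|E|$, and integrals with no measure indicated are with respect to area.

The density of $\mu$ is $f$, and $|\nabla m|:=|\partial m|+|\dbar m|$. For a finite complex measure $\sigma$, put $\Ca\sigma(z):=\int(z-y)^{-1}d\sigma(y)$. For a real measure or distribution $\sigma$ of total mass zero, $\KR\sigma$ is the supremum of $\langle\sigma,\varphi\rangle$ over real $1$-Lipschitz functions $\varphi$. By Kantorovich--Rubinstein duality, $W_1(\sigma,\sigma')=\KR{\sigma-\sigma'}$.

\section{Main results}

\subsection{The limit of the rescaled distance}
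Our main theorem holds under either of two assumptions. The first is the small-ball condition of Theorem \ref{thm:OW}, with nothing assumed about $\eta_n$.

\begin{assumption}\label{as:ball}
There is a constant $C_1$ with $\mu(|m|<t)\le C_1t^2$ for all $t>0$.
\end{assumption}

\begin{assumption}\label{as:grad}
The support of $\mu$ lies in the closed unit disk, and
\[ \int_{\Omega\cap\{m\neq0\}}\frac{|\nabla m|}{|m|}\log^2\Big(2+\frac1{|m|}\Big)<\infty. \]
\end{assumption}

Any compactly supported law can be scaled into the unit disk, so this normalization costs nothing.

The limit involves the zeros of $m$, counted with their indices. If $v=Q/|Q|$ belongs to $W^{1,1}_{\rm loc}(\C)$, write $d\arg Q:=\Im(\bar v\,dv)$. The \emph{divisor} of $Q$ is defined on compactly supported Lipschitz functions by
\begin{equation}\label{eq:div}
\langle\Div Q,\varphi\rangle:=-\frac1{2\pi}\int d\varphi\wedge d\arg Q.
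\end{equation}
We have $\Div(QQ')=\Div Q+\Div Q'$. The divisor of a rational function is the counting measure of its finite zeros minus that of its finite poles. An isolated zero of $m$ contributes a point mass weighted by the winding number of $m$ around it. Under either assumption, we will see that $\Div m$ is well defined, has compact support and has total mass $-1$. It therefore acts on all Lipschitz functions.

\begin{theorem}\label{thm:limit}
Let $\mu$ have a bounded density and satisfy Assumption \ref{as:ball} or Assumption \ref{as:grad}. Then
\[ nW_1(\mu_n,\mu_n')\longrightarrow\Lambda(\mu):=\int\frac{d\mu}{|m|}+\KR{\mu+\Div m} \]
in probability, and $0<\Lambda(\mu)<\infty$. Under Assumption \ref{as:ball}, $\Div m$ is a finite integer combination of point masses at zeros of $m$, and $\mu(|z|>s)\ll s^{-2}$.
\end{theorem}

The first term of $\Lambda(\mu)$ is the total length of the short root--critical point pairs. The second accounts for the unpaired points, which collect at the zeros of $m$, and for the difference between the weights $1/n$ and $1/(n-1)$.

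\begin{remark}
The tail bound shows that the hypothesis on $\eta_n$ in Theorem \ref{thm:OW} is redundant. Very heavy tails do increase the distance: by \eqref{eq:weights} below and Fatou's lemma, $nW_1(\mu_n,\mu_n')\to\infty$ almost surely if $\E|X_1|=\infty$. Such laws cannot satisfy the hypotheses of Theorem \ref{thm:OW}.
\end{remark}

\subsection{Examples of Theorem \ref{thm:limit}}
The three laws named below are shown in \cite{OW} to satisfy Assumption \ref{as:ball}.

\begin{example}[Radial laws]
If $\mu$ is radial and $F(r):=\mu(B(0,r))>0$ for all $r>0$, then $m(z)=F(|z|)/z$ and $\Div m=-\delta_0$. Hence
\[ \Lambda(\mu)=\E\frac{|X_1|}{F(|X_1|)}+\E|X_1|. \]
This equals $2+\frac23=\frac83$ for the uniform law on the unit disk, and $\frac{\sqrt\pi}2(\zeta(3/2)+1)$ for the standard complex Gaussian law.
\end{example}

\begin{example}[Two disks]
If $\mu$ is uniform on $B(-2,1)\cup B(2,1)$, then $\Div m=\delta_0-\delta_{\sqrt3}-\delta_{-\sqrt3}$. The second term of $\Lambda(\mu)$ is $W_1(\mu+\delta_0,\delta_{\sqrt3}+\delta_{-\sqrt3})$.
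\end{example}

\subsection{Arbitrary bounded densities}
With no hypothesis on $m$, the rate is governed by
\[ \Theta(t):=\int_\Omega\frac{|\nabla m|}{|m|+t},\qquad t>0. \]

\begin{theorem}\label{thm:general}
Let $\mu$ have a bounded density supported in the closed unit disk. Then
\[ \frac1{(\log n)^2}\,\Theta\Big(\frac{\log n}{\sqrt n}\Big)\ll n\,\E W_1(\mu_n,\mu_n')\ll(\log n)^2\,\Theta\Big(\frac{\log n}{\sqrt n}\Big). \]
\end{theorem}

Thus the expected distance is $1/n$ up to a power of $\log n$ if and only if $\Theta(t)$ is bounded by a power of $\log(1/t)$ as $t\to0$. In this sense Assumption \ref{as:grad} is necessary up to logarithms. As an example, the uniform law on an annulus has $\Theta(t)\asymp\log(1/t)$, and it is not covered by Theorem \ref{thm:OW}.

\subsection{The exponent in the small-ball condition}

\begin{theorem}\label{thm:conj}
There is an absolute constant $c>0$ with the following property. Fix $0<\delta<1$, and consider laws with a bounded density supported in the closed unit disk such that
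\begin{equation}\label{eq:delta}
\mu(|m|<t)\ll t^{1+\delta}\qquad(t>0).
\end{equation}
\begin{enumerate}[(i)]
\item Every such law satisfies $\E W_1(\mu_n,\mu_n')\ll n^{-1+(1-\delta)/4}(\log n)^2$.
\item Some such law satisfies $W_1(\mu_n,\mu_n')\ge n^{-1+c(1-\delta)}$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

Part (ii) disproves the conjecture from \cite{OW}. For compactly supported laws, the conjecture becomes true if $\mu$ is replaced by area. Indeed, $\nabla m\in L^p$ for all $1<p<\infty$, so the bound $|\Omega\cap\{|m|<t\}|\ll t^{1+\delta}$ implies Assumption \ref{as:grad} by H\"older's inequality.

We do not determine the best constant $c$ in Theorem \ref{thm:conj}, nor the optimal powers of the logarithm in Assumption \ref{as:grad} and Theorem \ref{thm:general}.

\subsection{Overview and outline}
Section \ref{sec:tools} collects the common tools. Pairing an isolated root by Rouch\'e's theorem follows \cite{H,KS,OW}. Bounding a matching by the gradient of a phase is familiar from the minimal connections of Brezis, Coron and Lieb \cite{BCL}.

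Section \ref{sec:general} proves Theorem \ref{thm:general}, and Section \ref{sec:conj} proves Theorem \ref{thm:conj}. The counterexample uses atomic measures whose Cauchy transforms vanish on a disk, a phenomenon discovered by Wolff \cite{W} (see also \cite{S}). The version that we need is proved in Appendix \ref{sec:app}.

Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}. The main step under Assumption \ref{as:ball} is a factorization of $m$ modeled on the similarity principle of Bers and Vekua (see \cite{BBC}). Here the coefficient $f/m$ is only in weak $L^2$, and the holomorphic factor is replaced by a rational function that may have poles.

\section{Preliminary estimates}\label{sec:tools}

From now on $f$ is bounded, and
\[ \eps:=n^{-1/2},\quad\lambda:=\eps\log n,\quad L:=\frac{p_n'}{np_n}=\Ca\mu_n,\quad L_j(z):=L(z)-\frac1{n(z-X_j)}. \]
We abbreviate $W_1:=W_1(\mu_n,\mu_n')$. The roots are almost surely distinct, so $\Div L=(n-1)\mu_n'-n\mu_n$ and
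\begin{equation}\label{eq:dual}
(n-1)W_1=\KR{\Div L+\mu_n}.
\end{equation}

\subsection{Cauchy transforms}
We use the following standard facts \cite[Chapter 4]{AIM}. One has $\dbar\Ca\sigma=\pi\sigma$. For $g\in L^1\cap L^p$ with $1<p<\infty$, one has $\partial\Ca g=\pi\mathcal Sg$, where the Beurling transform $\mathcal Sg(z)=-\frac1\pi\,\mathrm{p.v.}\!\int g(y)(z-y)^{-2}d^2y$ has norm $O(\max\{p,(p-1)^{-1}\})$ on $L^p$. For $1<p<2$, the operator $\Ca$ maps $L^p$ into $L^{2p/(2-p)}$. In addition, $m$ is bounded and, by \cite[Lemma 3.5]{OW},
\begin{equation}\label{eq:loglip}
|m(z)-m(y)|\ll|z-y|\log(2+|z-y|^{-1}).
\end{equation}

The rearrangement bound $\int_E|z-y|^{-1}d^2z\le2\sqrt{\pi|E|}$ gives, for finite measures $\sigma$ and rational functions $Q$,
\begin{equation}\label{eq:weak}
|\{|\Ca\sigma|>t\}|\le4\pi t^{-2}\TV\sigma^2,\qquad\int_E|Q'/Q|\le4\sqrt{\pi|E|}\,\deg Q.
\end{equation}

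Let $\chi$ be smooth and real, and choose $\Phi$ with $\partial\Phi(w)/\partial(\Re w)=\chi(w)$. Then $\chi(m)(|\partial m|^2-|\dbar m|^2)$ is the Jacobian of the pair $(\Phi(m),\Im m)$. Both functions have gradient in $L^2(\C)$, so the Jacobian has integral zero. That is,
\begin{equation}\label{eq:jac}
\int\chi(m)|\partial m|^2=\int\chi(m)|\dbar m|^2=\pi^2\int\chi(m)f^2.
\end{equation}

\begin{lemma}\label{lem:match}
If $Q/|Q|\in W^{1,1}_{\rm loc}$ and $\varphi$ is Lipschitz with compact support, then
\[ \langle\Div Q,\varphi\rangle=-\frac1\pi\int_{\{\Re Q<0\}}d\varphi\wedge d\arg Q. \]
If $\Re Q>0$ near infinity, the identity holds for every Lipschitz $\varphi$.
\end{lemma}

\begin{proof}
The function $\Psi(v):=\arcsin(\Im v)$ is Lipschitz on the unit circle. With $v=Q/|Q|$, we have $d\arg Q=d\Psi(v)+2\cdot\ind_{\{\Re Q<0\}}\,d\arg Q$ almost everywhere. The exact form $d\Psi(v)$ contributes nothing to \eqref{eq:div}. For the last assertion, multiply $\varphi$ by a cutoff equal to $1$ on a large disk.
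\end{proof}

\subsection{Concentration and pairing}
Fix $z$ and $r>0$, and let $Y_i:=(z-X_i)^{-1}\ind_{\{|z-X_i|\ge r\}}$. Since $f$ is bounded,
\begin{equation}\label{eq:mom}
|\E Y_i-m(z)|\ll r,\qquad\E|Y_i|^2\ll\log(2+1/r),\qquad\E|Y_i|^4\ll r^{-2},
\end{equation}
and the probability that $B(z,r)$ contains a root is $O(nr^2)$. Chebyshev's inequality with $r=1/(nt)$ gives, for $H=L(z)$ or $H=L_j(z)$,
\begin{equation}\label{eq:tail}
\P(|H-m(z)|>t)\ll\frac{\log(n+t)}{nt^2}\qquad(t\ge\lambda).
\end{equation}
For $1/n\le r\le1$, Bernstein's inequality shows that, with probability $1-O(n^{-50})$,
\begin{equation}\label{eq:bern}
\Big|\frac1n\sum_iY_i-m(z)\Big|\ll\lambda+r+\frac{\log n}{nr}.
\end{equation}

When $|m(X_j)|\ge\lambda$, define
\[ B_j:=B\Big(X_j,\frac2{n|m(X_j)|}\Big),\qquad\Delta_j:=\sup_{z\in2B_j}\Big|\frac{L_j(z)}{m(X_j)}-1\Big|. \]
Call the index $j$ \emph{good} if $|m(X_j)|\ge\lambda$ and $\Delta_j\le1/4$, and \emph{bad} otherwise.

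\begin{lemma}\label{lem:good}
The disks $B_j$ with $j$ good are disjoint. Each contains exactly one critical point $w_j$, and
\begin{equation}\label{eq:pair}
|X_j-w_j|\le\frac4{3n|m(X_j)|},\qquad\Big|X_j-w_j-\frac1{nm(X_j)}\Big|\le\frac{4\Delta_j}{3n|m(X_j)|}.
\end{equation}
Moreover, on the event $|m(X_j)|\ge\lambda$,
\begin{equation}\label{eq:Delta}
\E\big[\min\{1,\Delta_j^2\}\mid X_j\big]\ll\frac{\log n}{n|m(X_j)|^2}.
\end{equation}
\end{lemma}

\begin{proof}
If $j$ is good, then $2B_j$ contains no other root, which gives disjointness. On $\partial B_j$, the function $(z-X_j)L(z)$ differs from $(z-X_j)m(X_j)$ by at most $\frac1n+\frac1{2n}<\frac2n$. By Rouch\'e's theorem it has exactly one zero $w_j$ in $B_j$. The identity $X_j-w_j=1/(nL_j(w_j))$ gives \eqref{eq:pair}.

Now condition on $X_j=x$, and define $Y_i$ with $z=x$ and $r=8/(n|m(x)|)$. Then $1/n\ll r\ll\eps/\log n$. Except with probability $O(1/(n|m(x)|^2))$, no other root lies in $B(x,r)$. In that case
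\[ \Delta_j|m(x)|\le\Big|\frac1n\sum_{i\ne j}Y_i-m(x)\Big|+\frac rn\sum_{i\ne j}|Y_i|^2. \]
By \eqref{eq:mom}, the right side has second moment $O(n^{-1}\log n+r^2\log^2n)=O(n^{-1}\log n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

In this section $\mu$ is supported in the closed unit disk. Put
\[ V:=\frac1{|m|+\lambda},\qquad G:=V|\nabla m|,\qquad I:=\int_\Omega|L'/L|. \]
Then $G\ge\pi Vf$, so $\Theta(\lambda)=\int_\Omega G\gg1$. Outside $\Omega$ we have $|m(z)|\asymp1/|z|$ and $G\ll1$. We have $V(y)\asymp V(z)$ whenever $|m(y)-m(z)|\ll\lambda$. By \eqref{eq:loglip}, this applies whenever $|y-z|\ll\eps$.

\subsection{Reduction to an integral}

\begin{lemma}\label{lem:I}
We have $nW_1\ll1+I$, $\ I\ll1+nW_1\log n$, and $n\,\E W_1\gg1$.
\end{lemma}

\begin{proof}
By the Gauss--Lucas theorem, the test functions in \eqref{eq:dual} may be truncated so that $|\varphi(z)|\le(2-|z|)_+$. The first bound then follows from \eqref{eq:div}.

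For the second, write $L'/L=(n-1)\Ca(\mu_n'-\mu_n)-L$. Integrate the following estimate, valid for $|x|,|y|\le1$, against an optimal coupling:
\[ \int_\Omega\Big|\frac1{z-x}-\frac1{z-y}\Big|\,d^2z\ll|x-y|\log(2+|x-y|^{-1})\ll|x-y|\log n+\frac1n. \]

For the third, let $F_n$ and $F_n'$ be the distribution functions of the real part under $\mu_n$ and $\mu_n'$. The distance from $k/n$ to $\frac1{n-1}\mathbb Z$ is $\frac1{n-1}\min\{k/n,1-k/n\}$. Hence, for any configuration of roots,
\begin{equation}\label{eq:weights}
(n-1)W_1\ge(n-1)\int_{\mathbb R}|F_n-F_n'|\,dx\ge\int_{\mathbb R}\min\{F_n,1-F_n\}\,dx.
\end{equation}
Since $\mu$ has a density, Fatou's lemma bounds the expectation from below.
\end{proof}

\subsection{The upper bound}
Bobkov and Chistyakov \cite[Theorem 1]{BC} proved that a sum of $k$ independent random vectors in $\mathbb R^2$, each with density at most $M$, has density at most $eM/k$. For $z\in\Omega$, the density of $1/(z-X_1)$ is at most $81\|f\|_\infty$. So $H=L(z)$ and $H=L_1(z)$ have densities bounded by $O(n)$. For any $a\in\C$ and any event $A$, it follows that
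\begin{equation}\label{eq:anti}
\E\frac{\ind_A}{|H-a|}\ll\int_0^\infty\min\{\P(A),nu^{-2}\}\,du\ll\sqrt{n\P(A)}.
\end{equation}
Let $d=|m(z)-a|$. If $d\le2\lambda$, take $A$ to be the whole space. Otherwise take $A=\{|H-m(z)|>d/2\}$ and use \eqref{eq:tail}. In both cases,
\begin{equation}\label{eq:inv}
\E\frac1{|H-a|}\ll\frac{\log(n+d)}{d+\lambda}.
\end{equation}

The next lemma controls the mass of a disk by the variation of $m$.

\begin{lemma}\label{lem:flux}
For all $z\in\C$ and $r>0$,
\[ V(z)\min\{\mu(B(z,r)),\lambda r\}\ll r\int_{B(z,2r)}\frac{G(y)}{|y-z|}\ind_{\{|m(y)-m(z)|\le\lambda\}}\,d^2y. \]
\end{lemma}

\begin{proof}
Let $v:=\min\{|m-m(z)|,\lambda\}$ and $\Gamma_s:=\partial B(z,s)$, where $r<s<2r$. Since
\[ \mu(B(z,s))=\frac1{2\pi\ii}\oint_{\Gamma_s}(m(y)-m(z))\,dy, \]
the minimum in the statement is at most $2r\max_{\Gamma_s}v$. For almost every $s$, this maximum is at most $\int_{\Gamma_s}|\nabla v|\,|dy|$ plus the mean of $v$ on $\Gamma_s$. As $v(z)=0$, integration along radii bounds that mean by $\int_{B(z,s)}|\nabla v(y)|\,|y-z|^{-1}d^2y$. Average over $s$, and note that $V(z)|\nabla v|\ll G\,\ind_{\{|m-m(z)|\le\lambda\}}$.
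\end{proof}

\begin{lemma}\label{lem:upper}
There is a constant $C$ such that, for $0<t\le\infty$,
\[ \E\int_{\Omega\cap\{|m|\le t\}}|L'/L|\ll(\log n)^2\int_{B(0,14)\cap\{|m|\le t+C\lambda\}}G+\frac1n. \]
\end{lemma}

\begin{proof}
Call the integral on the right $J$, and fix $z\in\Omega$. Write
\[ -L'(z)=\frac1n\sum_j(z-X_j)^{-2}=S_0+\sum_rS_r. \]
Here $r$ runs over the $O(\log n)$ numbers $2^k\eps\le3$ with $k\ge0$. The term $S_0$ collects the roots with $|z-X_j|<\eps$, and $S_r$ collects those with $r\le|z-X_j|<2r$. We treat three contributions.

\emph{The mean.} Set
\[ b(z):=\sum_r\E S_r=\int_{|z-x|\ge\eps}\frac{d\mu(x)}{(z-x)^2}. \]
The average of $1/z$ over a disk of radius $\eps$ centered at $z$ is $1/z$ for $|z|\ge\eps$ and $\bar z/\eps^2$ otherwise. Applying $\partial$ shows that $-b(z)$ is the average of $\partial m$ over $B(z,\eps)$. By \eqref{eq:inv}, $\E|b/L|$ is therefore at most $O(\log n)$ times the average of $G$ over $B(z,\eps)$. Its integral over $\Omega\cap\{|m|\le t\}$ is $O(J\log n)$.

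\emph{The fluctuations.} We claim that
\begin{equation}\label{eq:Sr}
\E\frac{|S_r-\E S_r|}{|L(z)|}\ll\frac{\log n}{r^2}V(z)\min\{\mu(B(z,2r)),\lambda r\}+n^{-10}.
\end{equation}
For the first entry of the minimum, use the triangle inequality and condition on the root $X_j=x$ appearing in each summand. Then apply \eqref{eq:inv} to $L_j(z)$ with $a=-1/(n(z-x))$, noting that $|a|\le\eps$. For the second entry, the variables averaged in $S_r$ are bounded by $r^{-2}$ and have variance $O(r^{-2})$. By Bernstein's inequality, $|S_r-\E S_r|\ll\lambda/r$ outside an event of probability $O(n^{-50})$. Use \eqref{eq:inv} off that event and \eqref{eq:anti} on it. This proves \eqref{eq:Sr}.

By Lemma \ref{lem:flux} and Fubini's theorem, the integral of \eqref{eq:Sr} over $\Omega\cap\{|m|\le t\}$ is $O(J\log n+n^{-10})$. Summing over $r$ costs one more logarithm.

\emph{The nearby roots.} Conditioning on one root again gives
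\[ \E\frac{|S_0|}{|L(z)|}\le\int_{B(z,\eps)}\E\frac1{|L_1(z)+y|}\,\frac{d\mu(x)}{|z-x|^2},\qquad y:=\frac1{n(z-x)}. \]
Here $m(z)=m(x)+O(\lambda)$. Integrate in $z$ for fixed $x$, using \eqref{eq:inv} and $|z-x|^{-2}d^2z=|y|^{-2}d^2y$. The result is at most a constant times
\[ \int_{|y|>\eps}\frac{\log(n+|y|)}{|y|^2(|m(x)+y|+\lambda)}\,d^2y\ll(\log n)^2V(x). \]
The last bound follows by splitting at $|y|=|m(x)|/2$ and $|y|=2/V(x)$. Only points $x$ with $|m(x)|\le t+C\lambda$ occur, and $\pi Vf\le G$. So this contribution is $O(J\log^2n)$.
\end{proof}

Lemma \ref{lem:I} and Lemma \ref{lem:upper} with $t=\infty$ give the upper bound in Theorem \ref{thm:general}.

\subsection{The lower bound}
Fix $z\in\Omega$ and a set $U$ with $B(z,\eps)\subset U\subset B(z,2\eps)$. Let $A$ be the event that $U$ contains no root. Then
\[ \E[L'(z)\ind_A]=-(1-\mu(U))^{n-1}\int_{U^c}\frac{d\mu(x)}{(z-x)^2},\qquad(1-\mu(U))^{n-1}\gg1. \]
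On $A$ we have $|L'(z)|\le n$. By \eqref{eq:bern} with $r=\eps$, we also have $|L(z)|\ll1/V(z)$ on $A$, apart from an event of probability $O(n^{-50})$. Consequently,
\[ V(z)\Big|\int_{U^c}\frac{d\mu(x)}{(z-x)^2}\Big|\ll\E\Big|\frac{L'(z)}{L(z)}\Big|+n^{-40}. \]

Divide the annulus $B(z,2\eps)\setminus B(z,\eps)$ into eight equal sectors $\Sigma$. On each, the argument of $(z-x)^{-2}$ varies by $\pi/2$, so the integral of this function over $\Sigma$ has modulus $\gg\eps^{-2}\mu(\Sigma)$. Apply the last display to $U=B(z,\eps)$ and to each $U=B(z,\eps)\cup\Sigma$, subtract, and integrate over $z$. We obtain
\begin{equation}\label{eq:low}
\int_\Omega V|b|+\int V\,d\mu\ll\E I+1.
\end{equation}

It remains to compare $\partial m$ with $-b$. Cover $\Omega$ by $O(n)$ disks $B$ of radius $\eps$ whose doubles have bounded overlap, and let $f_B:=f\ind_{2B}$. For $z\in B$,
\[ \partial m(z)+b(z)=\pi\mathcal Sf_B(z)+\int_{|z-x|\ge\eps}\frac{f_B(x)}{(z-x)^2}\,d^2x. \]
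With $p=1+1/\log n$, the $L^p$ bound for $\mathcal S$ gives
\[ \int_B|\partial m+b|\ll\mu(2B)^{1/p}\log n+\mu(2B)\ll(\mu(2B)+n^{-10})\log n. \]
Multiply by $V$, which is constant on $2B$ up to a bounded factor, and sum over $B$. Together with \eqref{eq:low} and $\dbar m=\pi f$, this yields $\Theta(\lambda)\ll(\E I+1)\log n$. By Lemma \ref{lem:I}, the right side is $O(n\,\E W_1\log^2n)$. This completes the proof of Theorem \ref{thm:general}.

\section{Proof of Theorem \ref{thm:conj}}\label{sec:conj}

By the Cauchy--Schwarz inequality, \eqref{eq:jac} and \eqref{eq:delta},
\[ \Theta(\lambda)^2\ll\int\frac{|\nabla m|^2}{|m|^2+\lambda^2}\ll\int\frac{d\mu}{|m|^2+\lambda^2}\ll\lambda^{\delta-1}. \]
So part (i) follows from Theorem \ref{thm:general}.

For part (ii), we build a hierarchy of disks in which each generation is shielded from the fields of earlier ones. Each disk will then contain one more root than it has critical points. We use the following lemma, proved in Appendix \ref{sec:app}.

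\begin{lemma}\label{lem:atoms}
There are absolute constants $K\in\mathbb N$ and $\eta\in(0,1/2)$ such that the following holds. Let $\omega$ be a probability measure on the unit circle with $|\int x^qd\omega|\le\eta$ for all integers $q\ge1$. Then there is a probability measure $\tau$ carried by the points
\[ \exp\Big(\pm(2-l^{-1/2})+\frac{2\pi\ii j}{Kl}\Big),\qquad l\ge1,\quad0\le j<Kl, \]
which gives mass at most $e^{-\sqrt l}$ to each point of level $l$, and which satisfies $\Ca\tau=\Ca\omega$ on $\{|z|<e^{-2}\}\cup\{|z|>e^2\}$.
\end{lemma}

\subsection{A hierarchy of disks}
Let $S\ge100$ be an absolute constant, fixed below. Choose $\rho>0$ and disjoint disks $B(c_i,S\rho)\subset B(0,1/10)$, $1\le i\le N$, with $N\rho\ge2$. This is possible for small $\rho$, since $N$ can have order $\rho^{-2}$.

Put $T_i(z):=c_i+\rho z$. For a word $w$ of length $k$, let $T_w$ be the corresponding composition. The images of the closed unit disk under these maps are the $N^k$ \emph{disks of generation $k$}. They have radius $\rho^k$, and their concentric $S$-fold dilates are disjoint. Let $E_k$ be their union, $\omega_k$ the equilibrium measure of $E_k$, and $g_k$ the Green function of $\C\setminus E_k$ with pole at infinity, extended by zero. Then $\Ca\omega_k=2\partial g_k$ off $\partial E_k$. In particular, $\Ca\omega_k$ vanishes in the interior of $E_k$.

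Near a disk $D$ of generation $k$ with center $x_D$, write $z=x_D+\rho^kse^{\ii\theta}$. For $1\le s<S$,
\[ g_k=\omega_k(D)\log s+\sum_{l\ge1}(s^l-s^{-l})\Re(\gamma_le^{\ii l\theta}). \]
Positivity of $g_k$ gives $|\gamma_l|(S^l-S^{-l})\le2\omega_k(D)\log S$. We fix $S$ so large that this implies
\begin{equation}\label{eq:radial}
|s\,\partial_sg_k-\omega_k(D)|\le\eta\,\omega_k(D)\qquad(1\le s\le9).
\end{equation}

If $w$ has length less than $k$, then $g_k\circ T_w$ is positive and harmonic on the fixed domain $B(0,S)\setminus E_1$. By Harnack's inequality, $g_k(T_wT_i(8))\ge\beta g_k(T_w(8))$ for an absolute constant $\beta\in(0,1)$. Also $g_k(8)\ge\log8$, because $E_k$ lies in the unit disk. Iterating and using \eqref{eq:radial}, we get
\begin{equation}\label{eq:harnack}
\omega_k(D)\ge\beta^k/2.
\end{equation}

The density of $\omega_k$ on $\partial D$ is $\frac1{2\pi}\partial_sg_k\,d\theta$. By \eqref{eq:radial}, Lemma \ref{lem:atoms} applies after rescaling to the normalized restriction of $\omega_k$ to $D$. Applying it to every $D$ gives an atomic probability measure $\tau_k$. It satisfies $\Ca\tau_k=\Ca\omega_k$ outside the annuli $\{e^{-2}\le s\le e^2\}$ of generation $k$.

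\subsection{The measure}
Set
\[ \alpha:=\frac{1-\delta}2,\qquad\kappa:=\Big(\frac12\min\{\beta,\rho^2,N^{-1}\}\Big)^{1/\alpha},\qquad\mathcal K:=\{1,2,4,8,\ldots\}. \]
Define the probability measure
\[ \tau:=Z\sum_{k\in\mathcal K}\kappa^k\tau_k=\sum_ia_i\delta_{x_i}, \]
where $Z\ge1$ is the normalizing constant. An atom $x_i$ of generation $k$ and level $l$ is at distance at least $d_i:=c_0\rho^kl^{-3/2}$ from every other atom, for an absolute constant $c_0\le1/100$. By the choice of $\kappa$,
\begin{align*}
A:=\sum_i\frac{a_i}{d_i^2}&\ll\sum_k\Big(\frac\kappa{\rho^2}\Big)^k\sum_ll^4e^{-\sqrt l}<\infty,\\
\sum_ia_i^\alpha&\ll\sum_k(N\kappa^\alpha)^k\sum_ll\,e^{-\alpha\sqrt l}<\infty.
\end{align*}
Obtain $\mu$ by spreading each mass $a_i$ uniformly over the disk $U_i:=B(x_i,\sqrt{a_i/(16A)})$. The radius of $U_i$ is at most $d_i/4$, so these disks are disjoint. Hence $\mu$ has density at most $16A/\pi$ and is supported in the unit disk. Outside the disks $U_i$ we have $m=\Ca\tau$.

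We check \eqref{eq:delta}. On $U_i$,
\[ m(z)=16A\,\overline{(z-x_i)}+H_i(z),\qquad|H_i'(z)|\le\sum_{j\ne i}\frac{a_j}{(3d_j/4)^2}\le2A, \]
where $H_i$ is holomorphic. Thus $|m(z)-m(z')|\ge14A|z-z'|$ on $U_i$, so $U_i\cap\{|m|<t\}$ has diameter $O(t)$. Therefore
\[ \mu(|m|<t)\ll\sum_i\min\{a_i,t^2\}\le t^{2-2\alpha}\sum_ia_i^\alpha\ll t^{1+\delta}. \]

\subsection{Bounding the distance from below}
Let $D$ be a disk of generation $k\in\mathcal K$. The annulus $\{7.5<s<10\}$ around $D$ does not meet the support of $\mu$. Consider the shell $A_D:=\{8\le s\le9\}$. For $j<k$, the transform $\Ca\tau_j$ vanishes on $A_D$. For $j=k$, we have $\Re((z-x_D)\Ca\tau_k(z))=s\,\partial_sg_k\ge\beta^k/4$, by \eqref{eq:radial} and \eqref{eq:harnack}. The later generations in $\mathcal K$ have $j\ge2k$, and each satisfies $|(z-x_D)\Ca\tau_j(z)|\le9$. Since $\kappa\le\beta/2$, it follows for large $k$ that
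\[ \Re\big((z-x_D)m(z)\big)\ge(\kappa\beta)^k/8\qquad(z\in A_D). \]

On $\{7.75<s<9.5\}$, the function $(z-x_D)(L(z)-m(z))$ is holomorphic. It is an average of $n$ iid centered terms that are bounded by an absolute constant. By the sub-mean value property, its supremum over $A_D$ has second moment $O(1/n)$.

Let $k$ be the largest element of $\mathcal K$ with $(N/(\kappa\beta)^2)^k\le\sqrt n$. Then $k\ge c'\alpha\log n$ for an absolute constant $c'>0$. By Chebyshev's inequality and a union bound, with probability $1-O(n^{-1/2})$ we have $\Re((z-x_D)L(z))>0$ on all $N^k$ shells $A_D$. On this event, $\Div L$ has no atoms in $A_D$. By the argument principle, it gives mass $-1$ to the disk $\{s<8\}$.

Let $\varphi:=-\rho^k\min\{1,(9-s)_+\}$ near each $D$, and $\varphi:=0$ elsewhere. This function is $1$-Lipschitz, so \eqref{eq:dual} gives
\[ (n-1)W_1\ge(N\rho)^k-1\ge2^k-1. \]
This proves part (ii).

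\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

\subsection{The structure of $m$}
Suppose first that Assumption \ref{as:grad} holds. The functions $\log(|m|+t)$ have gradients bounded in $L^1(\Omega)$, and they stay bounded on $\{3/2<|z|<2\}$ as $t\to0$. By Poincar\'e's inequality, $\log|m|\in L^1(\Omega)$, so $m\ne0$ almost everywhere. Dominated convergence applied to $m/(|m|+t)$ shows that $m/|m|\in W^{1,1}_{\rm loc}$. As $\Re(zm(z))>0$ for $|z|>1$, the divisor $\Div m$ has compact support and total mass $-1$. Finally, $\int d\mu/|m|<\infty$ because $\pi f\le|\nabla m|$.

Under Assumption \ref{as:ball}, we have $1/m\in L^p(\mu)$ for every $p<2$. The remaining properties come from the next lemma.

\begin{lemma}[Factorization]\label{lem:factor}
Under Assumption \ref{as:ball}, the function $h:=\Ca(f/m)$ lies in $L^q(\C)$ for all $2<q<\infty$. There is a rational function $R$, with $zR(z)\to1$ as $z\to\infty$, such that
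\[ m=e^hR\qquad\text{almost everywhere}. \]
In particular, $\Div m=\Div R$. Moreover, $\mu(|z|>s)\ll s^{-2}$.
\end{lemma}

\begin{proof}
Since $f$ is bounded, $f/m\in L^p(\C)$ for $1\le p<2$. Hence $h\in L^q$ for $2<q<\infty$, and $\nabla h\in L^p$ for $1<p<2$. For $t>0$, define
\[ u_t:=\frac{\bar m}{|m|^2+t^2},\qquad h_t:=\Ca(fu_t),\qquad\nu_t:=\frac{t^2(|\partial m|^2-|\dbar m|^2)}{\pi(|m|^2+t^2)^2}. \]
By \eqref{eq:jac} and Assumption \ref{as:ball},
\[ \int|\nu_t|\le2\pi\|f\|_\infty\int\frac{t^2\,d\mu}{(|m|^2+t^2)^2}\le2\pi\|f\|_\infty C_1. \]
So $\nu_t$ converges vaguely to a finite real measure $\nu$ along some sequence $t\to0$.

The chain rule gives the distributional identity
\[ \dbar(u_t\partial m)-\partial(u_t\dbar m)=\dbar u_t\,\partial m-\partial u_t\,\dbar m=\pi\nu_t. \]
It follows that $u_t\partial m-\partial h_t-\Ca\nu_t$ is entire. The first two terms are in $L^2$, and the mean of $|\Ca\nu_t|$ over large disks tends to zero. So this entire function vanishes. Multiply it by $m$ and let $t\to0$. We have $\partial h_t\to\partial h$ in $L^{3/2}$, and $\Ca\nu_t\to\Ca\nu$ when tested against continuous functions of compact support. Also $\partial m=0$ almost everywhere on $\{m=0\}$. We conclude that $\partial m=m(\partial h+\Ca\nu)$. As $\dbar m=\pi f=m\,\dbar h$,
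\begin{equation}\label{eq:ode}
dm=m\,(dh+\Ca\nu\,dz)\qquad\text{almost everywhere}.
\end{equation}

Choose a representative of $h$ that is absolutely continuous on almost all horizontal and vertical lines. Call such a line \emph{admissible} if $m$ and $h$ are locally absolutely continuous on it, $\int|z-y|^{-1}d|\nu|(y)$ is locally integrable on it, it is $|\nu|$-null, and \eqref{eq:ode} holds along it. Almost every horizontal or vertical line is admissible.

On an admissible line, \eqref{eq:ode} is a linear differential equation with locally integrable coefficient. So $m$ vanishes there either everywhere or nowhere. Since $m$ is continuous and not identically zero, and horizontal lines cross vertical ones, $m$ vanishes nowhere on any admissible line. Solving \eqref{eq:ode} around a rectangle $P$ with admissible sides gives
\[ 1=\exp\oint_{\partial P}\Ca\nu\,dz=e^{2\pi\ii\nu(P)}. \]
Thus $\nu(P)\in\mathbb Z$. Shrinking $P$ to a point shows that all atoms of $\nu$ have integer mass, so there are finitely many. The non-atomic part of $\nu$ is integer-valued on such rectangles. It therefore vanishes on all small ones, and so it is zero.

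Hence $\nu=\sum k_i\delta_{z_i}$ is a finite sum, and $\Ca\nu=R'/R$ for $R=c\prod(z-z_i)^{k_i}$. By \eqref{eq:ode}, $me^{-h}/R$ is constant on admissible lines. So $m=e^hR$ for a suitable $c\ne0$. The mean of $|zm(z)-1|$ over $\{s<|z|<2s\}$ is $O(\int\min\{1,|y|/s\}\,d\mu(y))$, which tends to zero. The mean of $|h|$ over this annulus also tends to zero. This forces $zR(z)\to1$.

Finally, let $T(s):=\mu(|z|>s)$. Assumption \ref{as:ball} gives
\[ \int_{|y|>s/2}\frac{d\mu}{|m|}\le2\sqrt{C_1T(s/2)}. \]
For large $s$ and $|z|>s$, we have $|R(z)|\le2/s$, and the points $|y|\le s/2$ contribute at most $1$ to $|h(z)|$. By \eqref{eq:weak}, for any $u>0$ we get $|m|\le2e^{u+1}/s$ on $\{|z|>s\}$, outside a set of area $O(T(s/2)/u^2)$. Fixing $u$ large gives $T(s)\le Cs^{-2}+T(s/2)/8$. Iteration shows that $s^2T(s)$ is bounded.
\end{proof}

The support of $\Div m$ lies in $\{m=0\}$, since $m$ has a continuous argument near every other point. Under both assumptions, we have now shown that $0<\Lambda(\mu)<\infty$ and that $\mu$ has a finite first moment.

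\subsection{The unpaired points}
With the notation of Lemma \ref{lem:good}, define
\begin{gather*}
\Pi_n:=\sum_{j\text{ good}}(\delta_{w_j}-\delta_{X_j}),\\
\mathcal R_n:=\sum_{j\text{ good}}\Big|X_j-w_j-\frac1{nm(X_j)}\Big|+\sum_{j\text{ bad}}\frac1{n|m(X_j)|}.
\end{gather*}
By \eqref{eq:pair}, \eqref{eq:Delta} and dominated convergence,
\begin{equation}\label{eq:Rn}
\E\mathcal R_n\ll\int\min\Big\{1,\frac\lambda{|m|}\Big\}\frac{d\mu}{|m|}\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:rem}
Under either assumption, $\KR{\Div L-\Div m-\Pi_n}\to0$ in probability.
\end{lemma}

\begin{proof}[Proof under Assumption \ref{as:ball}]
In this case \eqref{eq:Rn} gives $\mathcal R_n=O_\P(\lambda\log n)$. By \eqref{eq:Delta}, the expected number of bad indices is
\[ \ll n\,\mu(|m|<\lambda)+\log n\int_{|m|\ge\lambda}\frac{d\mu}{|m|^2}\ll\log^2n. \]
Therefore the rational function
\[ Q(z):=\frac{L(z)}{R(z)}\prod_{j\text{ good}}\frac{z-X_j}{z-w_j} \]
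has degree $O_\P(\log^2n)$. It satisfies $Q(\infty)=1$ and $\Div Q=\Div L-\Div m-\Pi_n$. Lemma \ref{lem:match} and \eqref{eq:weak} give $\KR{\Div Q}\ll|\{\Re Q<0\}|^{1/2}\deg Q$. So it suffices to prove
\begin{equation}\label{eq:area}
|\{\Re Q<0\}|=O_\P(\log^{-6}n).
\end{equation}

We first show that, for each $g\in L^{3/2}(\mu)$,
\begin{equation}\label{eq:lln}
\big|\{|\Ca(g\mu_n-g\mu)|>n^{-1/10}\}\big|=O_\P(n^{-1/4}).
\end{equation}
Split the kernel $1/z$ at $|z|=n^{1/5}$. The outer part contributes $O_\P(n^{-1/5})$, uniformly in $z$. Call the contribution of the inner part $Y(z)$. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum\xi_i|^{3/2}\ll\sum\E|\xi_i|^{3/2}$ for independent centered variables. It gives $\E\int|Y|^{3/2}\ll n^{-1/2}n^{1/10}$, and \eqref{eq:lln} follows by Markov's inequality. By Lemma \ref{lem:factor}, we may use \eqref{eq:lln} with $g=1$, $g(y)=y$ and $g=1/m$.

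Let $\sigma_n$ be the sum, over good $j$, of the complex measures $dy$ on the segments from $w_j$ to $X_j$. Then $e^{\Ca\sigma_n(z)}=\prod_{j\text{ good}}(z-w_j)/(z-X_j)$, so that
\begin{equation}\label{eq:Q}
Q=\frac Lm\exp(h-\Ca\sigma_n)\qquad\text{almost everywhere}.
\end{equation}
Put $\sigma_n':=\sum_{j\text{ good}}(X_j-w_j)\delta_{X_j}$. By scaling, $\|\Ca(\delta_x-\delta_y)\|_{L^{3/2}}=C|x-y|^{1/3}$. Thus \eqref{eq:pair} gives
\[ \|\Ca(\sigma_n-\sigma_n')\|_{L^{3/2}}\ll\sum_j(n|m(X_j)|)^{-4/3}=O_\P(n^{-1/3}). \]
Also $\TV{\sigma_n'-\mu_n/m}=\mathcal R_n$. Combining these facts with \eqref{eq:weak} and \eqref{eq:lln}, we find that $|h-\Ca\sigma_n|\le1/10$ outside a set of area $O_\P(n^{-1/4})$.

Next, $z(L-m)(z)=\Ca(y\mu_n-y\mu)(z)$. So \eqref{eq:lln} gives $(1+|z|)|L-m|\le2n^{-1/10}$ outside a set of area $O_\P(n^{-1/4})$. On the other hand, $(1+|z|)|R|\ge n^{-1/30}$ outside a set of area $O(n^{-c})$, for some $c>0$. Since $h\in L^6$, we have $|e^h|\ge n^{-1/30}$ outside a set of area $O(\log^{-6}n)$. Away from all these sets, $|L/m-1|\le1/10$, and \eqref{eq:Q} shows that $\Re Q>0$. This proves \eqref{eq:area}.
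\end{proof}

\begin{proof}[Proof under Assumption \ref{as:grad}]
Now take $Q:=L/m$. Outside $\Omega$, both $zL$ and $zm$ have argument at most $\pi/6$ in absolute value, so $\Re Q>0$ there.

Let $j$ be good. By \eqref{eq:loglip}, $m=(1+o(1))m(X_j)$ on $2B_j$. On $\partial B_j$ we have $|L/m(X_j)-1|\le3/4$. Hence $\Re Q>0$ near $\partial B_j$. Applying Lemma \ref{lem:match} with a cutoff shows that $B_j$ contributes exactly $\varphi(w_j)-\varphi(X_j)$ to the integral formula in that lemma. Therefore
\[ \KR{\Div Q-\Pi_n}\le\frac1\pi\int_E\Big(\Big|\frac{L'}L\Big|+\frac{|\nabla m|}{|m|}\Big),\qquad E:=\{\Re Q<0\}\setminus\bigcup_{j\text{ good}}B_j. \]

For almost every $z$, we have $\P(z\in E)\to0$ by \eqref{eq:tail}. So $\E\int_E|\nabla m|/|m|\to0$ by dominated convergence. Put $t:=n^{-1/10}$. Lemma \ref{lem:upper} and Assumption \ref{as:grad} give
\[ \E\int_{\Omega\cap\{|m|\le t\}}|L'/L|\ll\int_{\Omega\cap\{|m|\le2t\}}\frac{|\nabla m|}{|m|}\log^2\frac1{|m|}+\frac1n\longrightarrow0. \]

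It remains to integrate $|L'/L|$ over $E':=E\cap\{|m|>t\}$. Fix $z$ with $|m(z)|>t$, and let $r:=\log^2n/(nt)$. If $B(z,r)$ contains no root, then \eqref{eq:bern} shows that $z\notin E$, apart from an event of probability $O(n^{-50})$.

Condition instead on $X_j=x\in B(z,r)$, so that $m(x)=(1+o(1))m(z)$. By \eqref{eq:Delta} and \eqref{eq:tail}, with conditional probability $1-O(\log n/(nt^2))$ the index $j$ is good and $|L_j(z)-m(z)|\le|m(z)|/4$. In that case either $z\in B_j$, or
\[ |L(z)-m(z)|\le|m(z)|/4+|m(x)|/2<|m(z)|. \]
Either way, $z\notin E$. Hence $\P(z\in E')\ll r^2t^{-2}\log n+n^{-50}\ll n^{-3/2}$, and $|E'|=O_\P(n^{-3/2})$.

Let $F:=\{n^{-2}<|L|<n^2\}$. Since $L$ has degree $n$, a change of variables gives $\int_F|L'/L|^2=8\pi n\log n$. The bound $O(n)$ on the density of $L(z)$, together with \eqref{eq:weak}, gives $|\Omega\setminus F|=O_\P(n^{-3})$. Use the Cauchy--Schwarz inequality on $E'\cap F$ and \eqref{eq:weak} on $\Omega\setminus F$. This yields
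\[ \int_{E'}|L'/L|=O_\P\big(n^{-3/4}\sqrt{n\log n}+n^{-1/2}\big), \]
which tends to zero.
\end{proof}

\subsection{Computing the Wasserstein distance}
Put $\sigma:=\mu+\Div m$, and let $\ell_j:=|X_j-w_j|$ for good $j$. Since $\mu$ has a finite first moment, $W_1(\mu_n,\mu)\to0$ almost surely. By \eqref{eq:dual} and Lemma \ref{lem:rem},
\[ (n-1)W_1-\KR{\Pi_n+\sigma}\longrightarrow0 \]
in probability. By \eqref{eq:Rn} and the law of large numbers, $\sum_{j\text{ good}}\ell_j\to\int d\mu/|m|$ in probability. The triangle inequality now gives the required upper bound.

For the lower bound, we show that the short pairs cannot assist in transporting $\sigma$. Fix $\xi\in(0,1/2)$ and a $(1-\xi)$-Lipschitz function $\varphi$ with $\langle\sigma,\varphi\rangle\ge(1-2\xi)\KR\sigma$. Fix $M>0$. Let $\mathcal J$ be the set of good $j$ such that $|m(X_j)|\ge1/M$ and no other root lies within $n^{-2/3}$ of $X_j$. Given $X_j$, the isolation condition fails with probability $O(n^{-1/3})$. So, by \eqref{eq:pair},
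\begin{equation}\label{eq:rest}
\limsup_{n\to\infty}\E\sum_{j\text{ good},\,j\notin\mathcal J}\ell_j\le2\int_{|m|<1/M}\frac{d\mu}{|m|}.
\end{equation}

For $j\in\mathcal J$, set $\psi(X_j):=\varphi(X_j)$ and $\psi(w_j):=\varphi(X_j)+\ell_j$. At these points $|\psi-\varphi|\le4M/n$, and different pairs are at least $n^{-2/3}/2$ apart. For large $n$, the function $\psi$ is therefore $1$-Lipschitz on this finite set. Extend it to a $1$-Lipschitz function on $\C$, and truncate the extension between $\varphi-4M/n$ and $\varphi+4M/n$.

The difference $\psi-\varphi$ is $2$-Lipschitz and tends uniformly to zero. It follows that $\langle\sigma,\psi-\varphi\rangle=o(1)$, uniformly in the sample. For the term $\Div m$, this is seen by inserting a fixed cutoff in \eqref{eq:div} and approximating $d\arg m$ in $L^1_{\rm loc}$ by smooth forms. Consequently,
\[ \KR{\Pi_n+\sigma}\ge\langle\Pi_n+\sigma,\psi\rangle\ge\sum_{j\text{ good}}\ell_j-2\sum_{j\text{ good},\,j\notin\mathcal J}\ell_j+(1-2\xi)\KR\sigma-o(1). \]
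Let $n\to\infty$, then $M\to\infty$ using \eqref{eq:rest}, and finally $\xi\to0$. This completes the proof of Theorem \ref{thm:limit}.

\appendix
\section{Proof of Lemma \ref{lem:atoms}}\label{sec:app}

Let $r_l:=\exp(2-l^{-1/2})$ and $\gamma:=(2\sum_{l\ge1}e^{-\sqrt l})^{-1}$. Take $\eta:=\gamma/4$, and choose $K\ge5$ with $e^{2-\sqrt{K-1}}\le\gamma/4$. Give each point $r_l^{\pm1}e^{\ii\theta}$ of level $l$ the mass
\[ \frac1{Kl}\Big(\gamma e^{-\sqrt l}+2\Re(\xi_le^{-\ii l\theta})\Big), \]
where $\xi_l\in\C$ will be chosen with $|\xi_l|\le\gamma e^{-\sqrt l}/2$. These masses lie in $[0,e^{-\sqrt l}]$, and their total over all levels is $1$.

We choose $\xi_1,\xi_2,\ldots$ successively so that $\int x^qd\tau=\int x^qd\omega$ for all $q\ge1$. Level $l$ contributes to the $q$th moment only when $q\equiv0$ or $\pm l$ modulo $Kl$. This requires $l=q$ or $l\le q/(K-1)$. Level $q$ contributes $\xi_q(r_q^q+r_q^{-q})$. The levels $l\le q/(K-1)$ have total mass at most $1$, so they contribute at most $\exp(2q-\sqrt{(K-1)q})$ in absolute value. Since $r_q^q=e^{2q-\sqrt q}$, the $q$th equation determines $\xi_q$, and
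\[ |\xi_q|\le e^{-2q+\sqrt q}\Big(\eta+e^{2q-\sqrt{(K-1)q}}\Big)\le\Big(\eta+e^{2-\sqrt{K-1}}\Big)e^{-\sqrt q}\le\frac\gamma2e^{-\sqrt q}. \]
This closes the induction.

Both $\tau$ and $\omega$ are invariant under $x\mapsto1/\bar x$, so their negative moments agree as well. Expanding $(z-x)^{-1}$ in a geometric series gives $\Ca\tau(z)=\Ca\omega(z)$ for $|z|>e^2$ and for $|z|<e^{-2}$. \qed

\end{document}
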